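# Local Search Finds Constant-Factor Individual-Preference-Stable Clusterings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A clustering is α-IP stable if no point's average distance to the rest of its own cluster exceeds α times its average distance to another cluster. Mosenzon and Vakilian proved that the natural local search for this problem terminates for α ≥ 2 log n, and they obtained O(log n)-IP stability in Õ(nk) time. We remove the logarithm from both results. In every metric, the natural local search terminates for α ≥ 3√3 ≈ 5.196, and a 5.2-IP stable k-clustering can be found in O(nk log⁴ n) time. The best previous constant was 240, obtained in O(n² log n) time. We also show that the local search can cycle for every α < 3.

## 1. Introduction

Let (X,d) be a metric space on n points, with unit-cost distance queries. For nonempty S ⊆ X, write

$$\operatorname{avg}(p,S)=\frac1{|S|}\sum_{x\in S}d(p,x).$$

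A *k-clustering* is a partition of X into k nonempty clusters. An *α-move* transfers a point p from its cluster C, with |C| ≥ 2, to another cluster C′ such that

$$\operatorname{avg}(p,C\setminus\{p\})>\alpha\operatorname{avg}(p,C').$$

A clustering is *α-IP stable* if it admits no α-move. The *natural local search* starts from any clustering and performs arbitrary α-moves until none is left.

The *k-means cost* of a clustering is the sum, over its clusters C, of cost(C) = min_{c∈X} Σ_{x∈C} d(x,c)².

### Previous results

Ahmadi et al. [1] introduced IP stability and showed that 1-IP stable clusterings need not exist. To my knowledge, the best previous results for general metrics are the following.

- Aamand et al. [2] compute an O(1)-IP stable clustering deterministically in O(n² log n) time, by ball carving. Their proof gives the unoptimized constant 240.
- Mosenzon and Vakilian [3] prove that the natural local search terminates for α ≥ 2 log n. They also give a randomized Õ(nk)-time algorithm with α = O(log n). They leave open whether their local search has a guarantee for a global clustering objective.
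- For α = 1, the local search can cycle, even on the line [4, 5].

### New results

**Theorem 1.** Let α ≥ 3√3. In every finite metric, for every k and every initial clustering, every sequence of α-moves is finite. Throughout the sequence, the k-means cost is at most 7.2 times its initial value.

In particular, every metric has a 3√3-IP stable k-clustering whose k-means cost is within a factor 7.2 of optimal.

**Theorem 2.** Let 0 < ε ≤ 1. A randomized algorithm finds a 3√3(1+ε)-IP stable k-clustering in time O(nk ε⁻⁵ log⁴(n/ε)), with probability at least 1 − n⁻ᶜ for any fixed c. If it is also given a set Z of k centers, its output has k-means cost at most 7.2 Σₓ d(x,Z)². A deterministic version takes time O(n²k ε⁻³ log³ n).

Taking ε = 1/2000 gives α < 5.2. For polynomially bounded aspect ratio, Mettu and Plaxton [6] find O(1)-approximate k-means centers in Õ(nk) time with high probability. Using them as Z gives, in Õ(nk) time, a clustering that is both 5.2-IP stable and O(1)-approximate for k-means.

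**Theorem 3.** For every α < 3, there are a finite metric and a clustering of it that admit an infinite sequence of α-moves.

The threshold for guaranteed termination therefore lies in [3, 3√3]. I do not determine its exact value.

| Guarantee | Previous α | This paper |
|---|---|---|
| Local search always terminates | 2 log n [3] | 3√3 |
| Existence | 240 [2] | 3√3 |
| Deterministic polynomial time | 240 [2] | 5.2 |
| Randomized Õ(nk) time | O(log n) [3] | 5.2 |

### Approach and credit

The proof in [3] uses a potential whose increase, when p joins S, is comparable to avg(p,S). Any such potential loses a factor Ω(log n). To see this, take n−1 nearly coincident points and one outlier at distance 1. Inserting the outlier last gives averages summing to about 1. Inserting it first gives about Σ 1/i.

We instead construct a potential whose increase is comparable to the *square* of avg(p,S). This is analogous to the Euclidean k-means objective in Hartigan's method. The potential is the minimum of a quadratic form over the polyhedron that underlies the tight span of Isbell and Dress.

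The algorithm of Theorem 2 adapts several ideas of [3]: merge-and-split steps, a logarithmic term that makes splitting profitable, lazily refreshed estimates, and k-center initialization. The construction for Theorem 3 uses the near-extremal sequences of Hardy's inequality.

## 2. The potential

Fix η ∈ [0,1). Theorem 1 uses η = 0, and Theorem 2 uses a small positive η. Let H_m = Σ_{i≤m} 1/i. For 1 ≤ m ≤ n, put

$$c_m=\frac{12}{4m-1}-\frac{\eta H_m}{mH_n},\qquad \theta_m=mc_m=3+\frac3{4m-1}-\eta\frac{H_m}{H_n}.$$

The sequence θ_m is decreasing and lies in [2,4].

Let S ⊆ X have size m ≥ 1. Call r ∈ ℝ^S *feasible* if r_x + r_y ≥ d(x,y) for all x,y ∈ S. The case x = y is included, so r ≥ 0. Define

$$Q_S(r)=9\sum_{x\in S}r_x^2-c_m\Big(\sum_{x\in S}r_x\Big)^2,\qquad \Phi(S)=\min_{r\text{ feasible}}Q_S(r).$$

By Cauchy–Schwarz, 5Σr_x² ≤ Q_S(r) ≤ 9Σr_x², so the minimum is attained. The potential of a clustering is the sum of Φ over its clusters.

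The function d(·,c) is feasible for every c ∈ X. Conversely, if r is feasible and c ∈ S minimizes r, then d(x,c) ≤ 2r_x for all x ∈ S. Hence

$$\tfrac54\operatorname{cost}(S)\le\Phi(S)\le9\operatorname{cost}(S).\tag{1}$$

The key lemma controls a minimizer by the average distance from an arbitrary point.

**Lemma 4.** Let r attain Φ(S), let ρ be its mean, and let m = |S|. Let p ∈ X and a = avg(p,S). Then

$$d(p,x)\le r_x+2a\quad\text{for all }x\in S,\qquad\text{and}\qquad\rho\le(3-2/m)\,a.$$

*Proof.* Put a_x = d(p,x), u_x = r_x − a_x, and σ = θ_mρ/9. At r we have

$$\partial Q_S/\partial r_x=18(r_x-\sigma).$$

Let R = max_x(−u_x), attained at x\*. We make three observations.

First, R ≥ 0. Otherwise r strictly dominates the feasible function (a_x). Scaling r down slightly would then preserve feasibility and decrease Q_S.

Second, every y ∈ S satisfies a_{x\*} ≤ a_y + d(y,x\*) ≤ a_y + r_y + r_{x\*}. Thus

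$$r_y+a_y\ge R.\tag{2}$$

Third, suppose u_x > R. Then u_x + u_y > 0 for every y, so r_x + r_y > a_x + a_y ≥ d(x,y). All constraints involving x are slack, which forces r_x = σ and hence u_x ≤ σ. Therefore every u_x is at most R′ := max(R,σ). Since u_{x\*} ≤ 0, averaging gives

$$\rho\le a+(1-1/m)R'.\tag{3}$$

Both assertions now follow if we prove R′ ≤ 2a.

*Case 1: R ≤ 2σ.* Then R′ ≤ 2σ ≤ 8mρ/(12m−3). By (3),

$$(12m-3)R'\le8ma+8(m-1)R'.$$

So (4m+5)R′ ≤ 8ma, and R′ ≤ 2a.

*Case 2: h := R − 2σ > 0.* Here R′ = R. Let φ(u) = max(−1, min(1, u/h)). We claim that r′_x = r_x − tφ(u_x) is feasible for 0 < t ≤ h. Both φ and u ↦ u − tφ(u) are odd and nondecreasing. Consequently:

- if u_x + u_y ≤ 0, then r′_x + r′_y ≥ r_x + r_y ≥ d(x,y);
- if u_x + u_y > 0, then r′_x + r′_y ≥ a_x + a_y ≥ d(x,y).

This proves the claim, and optimality of r gives

$$\sum_x(r_x-\sigma)\varphi(u_x)\le0.\tag{4}$$

Fix x, and write u = u_x and s = (r_x+a_x)/2. By (2), s ≥ R/2. Since 1 + φ(u) ≥ 0,

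$$a_x+(r_x-\sigma)\varphi(u)=s\,(1+\varphi(u))+\Big(\frac u2-\sigma\Big)\varphi(u)-\frac u2\ \ge\ \frac R2+\frac{(h+u)\varphi(u)-u}{2}.$$

The last numerator equals u²/h if |u| ≤ h, equals h if u > h, and equals −h−2u if u < −h. It is nonnegative in each case. Averaging over x and using (4) gives a ≥ R/2. ∎

**Proposition 5.** For every nonempty S ⊂ X and every p ∉ S,

$$(1-\eta)\operatorname{avg}(p,S)^2\le\Phi(S\cup\{p\})-\Phi(S)\le27(1+\eta)\operatorname{avg}(p,S)^2.$$

*Proof.* Let m = |S| and a = avg(p,S) > 0. Suppose a function on S with mean ρ ≥ 0 is extended to p by the value R ≥ 0. Then Q increases by

$$G_\eta(R,\rho)=9R^2-c_{m+1}(m\rho+R)^2+c_mm^2\rho^2.$$

We first record two facts about this form. For η = 0,

$$G_0-(R+\rho)^2=\frac{32m+12}{4m+3}R^2-2\,\frac{16m+3}{4m+3}R\rho+\frac{32m^2-8m+3}{(4m-1)(4m+3)}\rho^2.$$

The right side is positive definite, because

$$(32m+12)(32m^2-8m+3)-(4m-1)(16m+3)^2=60m+45>0.$$

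So G₀ is convex and G₀ ≥ (R+ρ)².

For general η,

$$G_\eta-G_0=\eta\left[\frac{H_{m+1}}{H_n}\cdot\frac{R^2+2mR\rho-m\rho^2}{m+1}+\frac{m\rho^2}{(m+1)H_n}\right].$$

The bracket lies in [−ρ², (R+ρ)²]. Hence

$$(1-\eta)(R+\rho)^2\le G_\eta(R,\rho)\le(1+\eta)G_0(R,\rho).\tag{5}$$

*Lower bound.* Take a minimizer for S ∪ {p}, with value R at p and mean ρ on S. Its restriction to S is feasible, so Φ(S∪{p}) − Φ(S) ≥ G_η(R,ρ). Feasibility also gives a ≤ R + ρ. Now apply (5).

*Upper bound.* Take a minimizer r for S, with mean ρ. Averaging d(p,x) ≤ d(p,y) + r_y + r_x over y ∈ S gives d(p,x) ≤ a + ρ + r_x. Together with Lemma 4, this shows that R = a + min(a,ρ) is a feasible value at p. By (5), it suffices to show G₀(R,ρ) ≤ 27a². Scale so that a = 1.

Suppose ρ ≥ 1. Then R = 2, and M := mρ lies in [m, 3m−2] by Lemma 4. For every M in this interval, expanding gives

$$G_0(2,M/m)=36-48\,\frac{3m^2+3m-1+(M-m)(3m-1-M)}{16m^2+8m-3}\le27.$$

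The inequality holds because 48(3m²+3m−1) ≥ 9(16m²+8m−3).

Suppose ρ < 1. Then (R,ρ) lies on the segment from (1,0) to (2,1). We have G₀(1,0) ≤ 9 and G₀(2,1) ≤ 27, so convexity finishes the proof. ∎

**Proof of Theorem 1.** Take η = 0. By Proposition 5, an α-move of p from C to C′ decreases the potential by at least

$$\operatorname{avg}(p,C\setminus\{p\})^2-27\operatorname{avg}(p,C')^2>0.$$

No clustering can repeat, so the process terminates. By (1), the k-means cost never exceeds 9·(4/5) = 7.2 times its initial value. ∎

## 3. The fast algorithm

Assume 2 ≤ k < n, since the other cases are trivial. Set

$$\alpha=3\sqrt3(1+\varepsilon),\qquad\eta=\delta=\varepsilon/1000,\qquad\Lambda=10^6kH_n^2/\delta.$$

The algorithm never computes Φ. The potential is used only in the analysis.

### 3.1 Merging, splitting and estimating

**Lemma 6 (merging).** Let A and B be disjoint nonempty sets. If some p ∈ X has avg(p,A) ≤ t and avg(p,B) ≤ t, then

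$$\Phi(A\cup B)-\Phi(A)-\Phi(B)\le423\min(|A|,|B|)\,t^2.$$

*Proof.* Let m = |A| ≥ j = |B|. Take minimizers for A and B, with means ρ_A and ρ_B. By Lemma 4, both means are at most 3t. By the same lemma and the triangle inequality through p, adding 4t to every value on B gives a feasible function on A ∪ B. The sum of its values is at least mρ_A. So the left side is at most

$$9j(8t\rho_B+16t^2)+(c_m-c_{m+j})m^2\rho_A^2+\theta_jj\rho_B^2.$$

Since H_i/i is decreasing, c_i − c_{i+1} ≤ 48/(16i²+8i−3) ≤ 3/i². The three terms are therefore at most 360jt², 27jt² and 36jt². ∎

For a set S of size m ≥ 2, suppose we have estimates e_x with avg(x,S) ≤ e_x ≤ 2 avg(x,S) for all x ∈ S. Sort them as e₍₁₎ ≥ … ≥ e₍ₘ₎ and define the *score*

$$s(S)=\max_{1\le j\le m/2}j\,e_{(j)}^2.$$

The *associated split* separates the first j points from the rest, for a maximizing j. Singletons have score 0 and potential 0.

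**Lemma 7 (splitting).**

(a) Splitting a set into two nonempty parts never increases the potential.

(b) The associated split decreases the potential by at least δ·s(S)/(40H_n).

(c) Φ(S) ≤ 27H_n·s(S).

*Proof.* Let S = A ⊔ B with |B| = j. Let r be a minimizer for S, with means ρ, ρ_A and ρ_B on S, A and B. Restricting r to the two parts gives

$$\begin{aligned}\Phi(S)-\Phi(A)-\Phi(B)&\ge\theta_{m-j}(m-j)\rho_A^2+\theta_jj\rho_B^2-\theta_mm\rho^2\\&\ge(\theta_j-\theta_m)\,j\rho_B^2+\theta_m\,j(\rho_B-\rho)^2.\end{aligned}\tag{6}$$

The second step uses θ_{m−j} ≥ θ_m and the identity

$$(m-j)\rho_A^2+j\rho_B^2-m\rho^2=(m-j)(\rho_A-\rho)^2+j(\rho_B-\rho)^2.$$

This proves (a).

For (b), let B consist of the first j ≤ m/2 points. Then H_m − H_j ≥ 1/2, so both θ_j − θ_m and θ_m are at least δ/(2H_n). Each x ∈ B satisfies e₍ⱼ₎/2 ≤ avg(x,S) ≤ r_x + ρ. Averaging over B and applying Cauchy–Schwarz,

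$$e_{(j)}^2/4\le\big(2\rho_B+(\rho-\rho_B)\big)^2\le5\big(\rho_B^2+(\rho-\rho_B)^2\big).$$

Substituting into (6) proves (b).

For (c), the function avg(·,S) is feasible, and ⌊m/2⌋ ≥ m/3. Hence

$$\Phi(S)\le9\sum_xe_x^2\le27\sum_{j\le m/2}e_{(j)}^2\le27H_n\,s(S).\qquad∎$$

A version of the next lemma appears in [3]. We include a short proof.

**Lemma 8 (estimating).** Given nonempty S ⊆ X and Y ⊆ X, one can compute for every p ∈ Y an estimate in [avg(p,S), (1+δ)avg(p,S)]. The time is O((|S|+|Y|)δ⁻² log(n/ε)), and the failure probability is at most any fixed power of ε/n.

*Proof.* For every p, the mean of avg(z,S) over z ∈ S is at most 2 avg(p,S). Sample O(log(n/ε)) points of S, compute their averages exactly, and keep the point z with the smallest one. By Markov's inequality, with the required probability avg(z,S) ≤ 4 avg(p,S) for all p. Then d(p,z) ≤ 5 avg(p,S).

For a uniformly random x ∈ S,

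$$\operatorname{avg}(p,S)=\operatorname{avg}(z,S)+\mathbb E\,[d(p,x)-d(z,x)].$$

The variable inside the expectation has absolute value at most d(p,z). By Hoeffding's inequality, O(δ⁻² log(n/ε)) samples estimate avg(p,S) with relative error δ/3. Divide the result by 1 − δ/3. ∎

### 3.2 The algorithm

**Initialization.** Run Gonzalez's farthest-point algorithm [7]. In O(nk) time it yields k centers of covering radius Δ > 0, together with k+1 points at pairwise distance at least Δ.

If Z is supplied, use whichever of the two center sets has the smaller sum of squared distances. Assign each point to its nearest center, and set T = 9nΔ²/Λ.

**Records.** To *refresh* a cluster C, store the following:

- its current size m_C, and τ_C = √(T/m_C);
- estimates e(p,C) of avg(p,C) for all p ∈ X, from Lemma 8;
- a counter P_C = 0.

Only the counter changes between refreshes. For p in a cluster C with m_C ≥ 2, and for each other cluster C′, define

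$$U(p)=(1+2\delta)\frac{m_C}{m_C-1}\big(e(p,C)+2\delta\tau_C\big),\qquad L(p,C')=\frac{e(p,C')}{1+\delta}-2\delta\tau_{C'}.$$

**A phase.** Refresh all clusters, then repeat the following steps.

1. Find p ∈ C with m_C ≥ 2, and C′ ≠ C, such that U(p) > αL(p,C′). If there is no such pair, output the clustering. Otherwise let U = U(p) and τ = max(τ_C, τ_{C′}).

2. If U ≥ τ, move p to C′ and add U to both P_C and P_{C′}. Refresh each D ∈ {C,C′} for which P_D > δm_Dτ_D.

3. If instead U < τ, tentatively merge C and C′. Compute the scores of the resulting k−1 clusters, using Lemma 8 with Y = S.
   - If some score is at least 17000H_nT/δ, keep the merge, perform that cluster's associated split, and refresh the at most three new clusters.
   - Otherwise undo the merge, halve T, and begin a new phase.

### 3.3 Analysis

Assume for now that all estimates are correct.

**Lemma 9.** At each execution of step 1, |C| ≥ 2 holds exactly when m_C ≥ 2. For p in such a cluster C and for C′ ≠ C, put b = avg(p,C∖{p}) and a = avg(p,C′). Then

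$$b\le U(p)\le(1+6\delta)b+9\delta\tau_C,\tag{7}$$

$$L(p,C')\le a\le(1+\delta)L(p,C')+5\delta\tau_{C'}.\tag{8}$$

Moreover, every move in step 2 has a,b ≤ U and decreases the potential by at least εU²/2.

*Proof.* We use induction over the steps. Fix any cluster C. At step 1 we have P_C ≤ δm_Cτ_C. Each move involving C since its last refresh added at least τ_C to P_C, so there were at most δm_C such moves. Thus |C| has stayed within (1±δ)m_C, and C is unchanged if m_C < 1/δ.

This proves the first assertion. It also shows that |C|/(|C|−1) and m_C/(m_C−1) are either equal or both in [1, 1+2δ].

For y ∉ S and any q ∈ X, the triangle inequality gives

$$|\operatorname{avg}(q,S\cup\{y\})-\operatorname{avg}(q,S)|=\frac{|d(q,y)-\operatorname{avg}(q,S)|}{|S|+1}\le\frac{\operatorname{avg}(y,S)}{|S|+1}.$$

By induction, in each earlier move the numerator avg(y,S) was at most the amount added to the counter. So avg(q,C) has changed by at most 2P_C/m_C ≤ 2δτ_C since the refresh. This gives (8) and b ≤ U(p). It also gives

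$$U(p)\le(1+2\delta)^2(1+\delta)\,b+2(1+2\delta)(4+2\delta)\,\delta\tau_C,$$

which implies the rest of (7).

Now consider a move in step 2. We have τ ≤ U, L(p,C′) < U/α and α < 11. So (7) and (8) give

$$(1-15\delta)U\le b\le U,\qquad a\le(1+56\delta)U/\alpha\le U.$$

By Proposition 5, the potential decreases by at least

$$U^2\left[(1-\delta)(1-15\delta)^2-\frac{(1+\delta)(1+56\delta)^2}{(1+\varepsilon)^2}\right].$$

Using δ = ε/1000 and (1+ε)⁻² ≤ 1 − 3ε/4, the bracket is at least

$$1-31\delta-(1+120\delta)(1-3\varepsilon/4)\ \ge\ 3\varepsilon/4-151\delta\ \ge\ \varepsilon/2.\qquad∎$$

**Proof of Theorem 2.** The number of clusters remains k. When the algorithm stops, (7) and (8) show that the clustering is α-IP stable. It remains to bound the cost and the running time.

*Step 3 makes progress.* In step 3, (7) and (8) give avg(p,C) ≤ τ and avg(p,C′) ≤ τ. Since τ² = T/min(m_C,m_{C′}), Lemma 6 bounds the increase from merging by 423(1+δ)T ≤ 424T. If the split is performed, Lemma 7(b) shows that it saves at least 425T. So every completed merge-and-split decreases the potential by at least T.

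The potential therefore never increases from one execution of step 1 to the next. The k-means guarantee follows from (1).

*Number of phases.* We claim that the potential is at most ΛT at the start of every phase. Initially it is at most 9nΔ² = ΛT, by (1). When a phase ends in step 3, parts (a) and (c) of Lemma 7 bound it by

$$k\cdot27H_n\cdot17000H_nT/\delta\le\Lambda T/2.$$

This proves the claim.

In every k-clustering, some cluster contains two points at distance at least Δ. Since Q_S(r) ≥ 5Σr_x², the potential is always at least Δ². So there are at most 1 + log₂(9n) phases.

*Work in one phase.* The total decrease of the potential in a phase is at most ΛT. This gives three bounds.

- There are at most Λ+1 executions of step 3.
- Each move saves at least εT/(2n), so there are at most 2nΛ/ε moves.
- When step 2 refreshes D, the moves involving D since its previous refresh have saved at least (ε/2)τ_D P_D > εδT/2. Each move involves two clusters, so there are at most 4Λ/(εδ) such refreshes.

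For each point p, keep the values L(p,C′) for the other clusters in a balanced search tree. Also keep a list of the points that satisfy the test in step 1. A move changes only the moved point's tree and list status, so it costs O(log n), apart from any refresh it triggers.

A refresh or an execution of step 3 costs O(nδ⁻² log(n/ε)), including the updates to these structures. There are O(kε⁻³ log² n) such operations per phase. The total time is therefore O(nkε⁻⁵ log⁴(n/ε)).

Each call to Lemma 8 uses fresh randomness, and we stop the algorithm if it exceeds this time bound. A union bound over the poly(n/ε) calls gives the success probability.

For the deterministic version, compute all averages exactly. This costs O(n²) per refresh or execution of step 3, and O(n²kε⁻³ log³ n) in total. ∎

## 4. Cycling for every α < 3

A *routine* consists of a finite pseudometric space and a sequence S₀, S₁, …, S_ℓ = S₀ of nonempty subsets of it. Each step inserts or deletes one element y. The *price* of the step is avg(y,S), where S is the smaller of the two sets.

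The next lemma lets us design the history of each cluster separately.

**Lemma 10.** Suppose a finite family of routines has a bijection from its deletion steps to its insertion steps such that each deletion price exceeds α times the matched insertion price. Then some finite metric admits an infinite sequence of α-moves.

*Proof.* Choose γ > 0 so small that these strict inequalities survive adding 2γ to every price.

*Scheduling.* For each routine of length ℓ, take ℓ *machines* that run it periodically, one at each time offset. In each round, every step of every routine is performed by exactly one machine. Count time modulo a common multiple of the lengths.

A *stay* of a machine is an element together with a maximal cyclic time interval during which it belongs to that machine's set. Give two distinct stays of one machine the distance between their elements plus γ. Let D exceed all these distances.

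The deletion that ends a stay is matched to an insertion in the same round on another machine. Call the stay begun by that insertion its *successor*. A stay that never ends is its own successor. The successor map is a permutation of the stays, and we call its cycles *sites*. Form a bipartite multigraph Γ on machines and sites, with one edge for each stay.

*Removing short cycles.* Take a finite covering graph Γ′ of Γ with girth greater than 2D/γ + 2. Such a cover exists by residual finiteness of free groups. Explicitly, take a finite quotient G of the free group on the edges of Γ in which no nonempty reduced word of length at most 2D/γ + 2 is trivial. Lift each machine–site edge e = (μ,v) to the edges joining (μ,g) and (v,ge), for g ∈ G.

We also call the vertices of Γ′ machines and sites. Each machine inherits its schedule, its stays and their distances. Its stays now lead to distinct sites.

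*The metric.* Whenever two sites share a machine, join them by a link whose length is the distance between the corresponding stays. Let d\* be the shortest-path distance, truncated at D.

We claim that d\* agrees with the length of every link. Between the ends of a link, take a shortest path with the fewest links. It has fewer than D/γ links. By the triangle inequality, no two consecutive links come from the same machine. The path thus gives a non-backtracking walk in Γ′ of length less than 2D/γ. By the girth bound, this walk must be the two-edge walk through the original machine. This proves the claim.

For each machine of Γ′ and each of its stays active at time 0, create a point located at that stay's site. The distance between distinct points is γ plus the d\*-distance between their sites. This is a metric. The points of each machine form one cluster.

*The moves.* When a stay at site v ends, exactly one edge at v lies over its successor. Transfer the point to the machine of that edge, which performs the matched insertion in the same round. This preserves the property that each machine holds exactly one point for each active stay, located at that stay's site.

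Every machine takes part in exactly one transfer per round, so the transfers can be made one at a time. The two averages relevant to a transfer are the matched prices plus 2γ. Every transfer is therefore an α-move, and the process continues forever. ∎

**Proof of Theorem 3.** We may assume 2 ≤ α < 3. Choose α₁ ∈ (α,3), then β ∈ (0,1/2), then λ > 1, so that

$$1+\frac1{1-\beta}>\alpha_1\qquad\text{and}\qquad\alpha_1\lambda^{-\beta}>\alpha.$$

Since Σ_{i<j} i^{−β} ∼ j^{1−β}/(1−β), there is an integer j₀ ≥ 2 such that

$$j^{-\beta}+\frac1j\sum_{i=1}^{j-1}i^{-\beta}\ge\alpha_1j^{-\beta}\qquad\text{for all }j\ge j_0.$$

Fix an integer κ with κ(1−1/λ) ≥ 4j₀. Because 2β < 1, we can choose an integer q so large that N = κq² satisfies

$$(\alpha_1-2)N^{-\beta}>18/q.\tag{9}$$

Finally, let K > λN be a sufficiently large integer. We use two kinds of routine.

*The star routine.* Its elements are y₀, …, y_K. Their distances are d(y_i,y_j) = w_i + w_j for i ≠ j, where

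$$w_0=0,\qquad w_j=\max(j^{-\beta}-N^{-\beta},\,0)\quad(j\ge1).$$

Start from {y₀}. Insert y_K, …, y₁ in this order, and then delete them in the same order.

Inserting y_j has price 0 if j ≥ N, and price at most w_j + N/(K−N) otherwise. Deleting y_j has price

$$b_j=w_j+\frac1j\sum_{i=1}^{j-1}w_i>0,$$

which does not depend on K. By the choice of j₀,

$$b_j\ge\alpha_1j^{-\beta}-2N^{-\beta}\qquad\text{for all }j\ge j_0.\tag{10}$$

*The conveyor routine.* On the real line, place a group of q elements at each position 3i/q, for 0 ≤ i ≤ q. Place one more element z at 0. Start with the group at 0 and proceed as follows.

1. Insert z.
2. Repeatedly insert the next group and then delete the previous one, one element at a time, until position 3 is reached.
3. Delete z, at price 3.
4. Return to position 0 in the same way as in step 2.

There are 2q²+1 insertions. At each one, the current set has at least q elements. All of them are within 3/q of the new element, except possibly z, which is within 3. So every insertion has price at most 6/q. Every deletion has positive price.

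*The bijection.* Take one star routine and j₀−1 conveyor routines. Match the insertions to deletions in four groups.

(i) For 1 ≤ j < j₀, we have w_j < 1, so inserting y_j has price at most 1 when K is large. Match these insertions to the j₀−1 deletions of z, which have price 3 > α.

(ii) For j₀ ≤ j < N, match the insertion of y_j to the deletion of y_{⌊λj⌋}. These indices are distinct and at most K. By (10) and α ≥ 2,

$$b_{\lfloor\lambda j\rfloor}\ge\alpha_1\lambda^{-\beta}j^{-\beta}-2N^{-\beta}>\alpha w_j.$$

So the required inequality holds when K is large.

(iii) Among the star deletions with index in [j₀,N], at least (1−1/λ)N − j₀ ≥ j₀(2q²+1) are still unmatched. By (9) and (10), each has price greater than 18/q > α·6/q. Match all conveyor insertions to these.

(iv) All remaining insertions have price 0, and all remaining deletions have positive price. Their numbers are equal, because each routine returns to its starting set. Match them arbitrarily.

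Lemma 10 now gives an infinite sequence of α-moves. ∎
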